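\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ri}{{\rm i}}
\newcommand{\rd}{\,{\rm d}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Simultaneous determination of a moving source]{Simultaneous determination of the profile, the signal and the orbit of a moving source in electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the recovery of a moving electromagnetic source from partial boundary data when its profile, its temporal signal and its orbit are all unknown. We prove uniqueness, up to scaling and translation, in three situations: (1) for every orbit, of any speed, if the profile and the signal are generic; (2) for every profile and every orbit slower than light, if the signal starts abruptly and its Fourier transform satisfies a condition which we also show to be necessary; (3) for every profile, in the class of uninterrupted signals, if the orbit satisfies an explicit condition which is open and dense among slow orbits. Counterexamples show that unconditional uniqueness is false, even when the signal is known.
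\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be the electric field generated by a moving source in a homogeneous medium with unit wave speed:
\begin{equation}\label{ef}
\begin{cases}
\partial_t^2E+\nabla\times(\nabla\times E)=J(x-a(t))\,g(t),& x\in\R^3,\ t>0,\\
E(x,0)=\partial_tE(x,0)=0,& x\in\R^3.
\end{cases}
\end{equation}
Fix $\hat R,R_1,T_0>0$. By a \emph{source} we mean a real-valued triple $(J,g,a)$ with the following properties:
\begin{enumerate}
\item the profile $J$ is a nonzero element of the space $\mathcal X$ of divergence-free fields in $H^2(\R^3)^3$ supported in $\{|x|\le\hat R\}$;
\item the signal $g$ is a nonzero element of $L^1(0,T_0)$, extended by zero;
\item the orbit $a$ belongs to $C^1([0,T_0])^3$, and $|a|<R_1$.
\end{enumerate}
Let $R>\hat R+R_1$ and $T=T_0+\hat R+R_1+R$. Let $\Gamma$ be a nonempty open subset of the sphere $\Gamma_R=\{|x|=R\}$, with unit normal $\nu$. The \emph{data} of the source are $E\times\nu|_{\Gamma\times(0,T)}$. The right hand side of \eqref{ef} is the same for two sources $(J,g,a)$ and $(\tilde J,\tilde g,\tilde a)$ if
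\begin{equation}\label{gauge}
\tilde J=c^{-1}J(\cdot+x_0),\qquad \tilde g=cg,\qquad \tilde a=a+x_0\ \text{ on }\supp g
\end{equation}
for some $c\in\R\setminus\{0\}$ and $x_0\in\R^3$. We call such sources \emph{equivalent}. A source is \emph{identifiable} if every source with the same data is equivalent to it. There are three natural inverse problems:
\begin{enumerate}
\item[(i)] IP1. Given $g$ and $a$, find $J$ from the data.
\item[(ii)] IP2. Given $J$ and $g$, find $a$ from the data.
\item[(iii)] IP3. Find $J$, $g$ and $a$, up to equivalence, from the data alone.
\end{enumerate}

The first two problems were posed by Hu, Kian, Li and Zhao \cite{HKLZ}. They solved IP1 when $\int g\ne0$. Their main result \cite[Theorem 4.2]{HKLZ} solves IP2 when $a(0)$ is known and $|a_j'|<1$ for $j=1,2,3$, by a moment argument which uses $g>0$. They also treated planar orbits for a special class of profiles. Later results on orbits of point sources can be found in \cite{AET,HKZ,LHZ,WKT}. Recently, Qiu, Xu and Zhao \cite{QXZ} determined both the orbit and the intensity of an acoustic point source in an inhomogeneous medium, with no bound on its speed. For extended sources in wave and fractional equations, the orbit is recovered from a known profile in \cite{HLY}, and the profile from a known orbit in \cite{LHY}. Each of these results needs either the profile or the orbit to be given. The closest result on IP3 that we know is due to de Hoop, Oksanen and Tittelfitz \cite{HOT}. They consider sources acting at discrete times along a subsonic path, locate them microlocally, and then recover a common profile.

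The subject of this paper is IP3, with the same data as in \cite{HKLZ}. Theorem \ref{generic} shows that for \emph{every orbit}, however fast, the source is identifiable for generic $J$ and $g$. Two further theorems hold for \emph{every profile}. Theorem \ref{signal} characterizes the continuous signals with $g(0)\neq0$ for which all sources slower than light are identifiable. Theorem \ref{orbit} gives uniqueness among uninterrupted signals under a condition on the orbit alone. The conditions of these theorems concern only the true source, and the competing source may move at any speed. Some condition is unavoidable: under all the hypotheses of \cite[Theorem 4.2]{HKLZ} except knowledge of $J$, a moving source can have the same data as a source at rest.

The reduction to the frequency domain follows \cite{HKLZ}. Lemma \ref{known}, which removes the extra hypotheses from IP1 and IP2, continues the field around the trace of the orbit as in \cite{QXZ}. Coprimality and the elimination of a common factor by cross-multiplication are ideas from multichannel blind deconvolution; see, e.g., \cite{GH}. Here the elimination of the profiles produces a non-radiating measure on two surfaces in space-time. Our main tool, Lemma \ref{uc}, says that Holmgren's theorem survives the presence of a measure source on timelike surfaces.

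Section \ref{sec:2} describes the information contained in the data. Section \ref{sec:3} treats arbitrary orbits and Section \ref{sec:4} arbitrary profiles. The counterexamples are in Section \ref{sec:5}.

\section{The direct problem}\label{sec:2}

Let $\Box=\partial_t^2-\Delta$ and let $G=\delta(t-|x|)/(4\pi|x|)$ be its retarded fundamental solution. Below, $\sigma$ denotes a real, finite, compactly supported measure on $\R^3\times\R$, and $\hat\sigma(\xi,\tau)=\int e^{-\ri(x\cdot\xi+t\tau)}\rd\sigma$. We call $\sigma$ \emph{non-radiating} if $\hat\sigma=0$ on the real cone $\tau^2=|\xi|^2$. We write $\mathcal H^2$ for the two-dimensional Hausdorff measure. Two elementary facts will be used repeatedly.
\begin{enumerate}
\item[(F1)] If $N\subset\R^3$ is a Borel set of Lebesgue measure zero, then the Radon measure $G*\sigma$ has no mass on $N\times\R$. Indeed, $G((N-y)\times\R)=\int_{N-y}(4\pi|x|)^{-1}\rd x=0$ for every $y$.
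\item[(F2)] If $N\subset\R^3$ is compact, $\mathcal H^2(N)=0$ and $y\notin N$, then almost every line through $y$ misses $N$. Indeed, the radial projection from $y$ is Lipschitz on $N$.
\end{enumerate}

\begin{lemm}\label{nr}
Let $\supp\sigma\subset\{|x|\le\rho\}$ and $u=G*\sigma$. Then $\sigma$ is non-radiating if and only if $u=0$ for $|x|>\rho$. In this case $u$ has compact support.
\end{lemm}

\begin{proof}
By Huygens' principle, the part of $\supp u$ lying over a bounded set of $x$ is bounded. Thus the Fourier transform of $u$ in time is well defined, and it equals
\[
u_\kappa(x):=\int u(x,t)e^{\ri\kappa t}\rd t=\int\frac{e^{\ri\kappa(|x-y|+s)}}{4\pi|x-y|}\rd\sigma(y,s).
\]
For $\kappa>0$ this is a radiating solution of the Helmholtz equation outside the spatial projection of $\supp\sigma$. Its far-field pattern is $\hat\sigma(\kappa\omega,-\kappa)/(4\pi)$, $\omega\in\mathbb S^2$. Negative frequencies are obtained by conjugation. The assertion follows from Rellich's lemma \cite[Chapter 2]{CK}.
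\end{proof}

To a pair $(g,a)$ we attach the measure $\mu=g(t)\delta(x-a(t))$ and the map
\[
M(\xi)=(M_1(\xi),M_2(\xi))=\int_0^{T_0}\Big(\cos(t|\xi|),\ \frac{\sin(t|\xi|)}{|\xi|}\Big)e^{-\ri\xi\cdot a(t)}g(t)\rd t.
\]
Both entries in the bracket are power series in $\xi\cdot\xi$, so $M$ extends to an entire map $\C^3\to\C^2$. Moreover,
\begin{equation}\label{cone}
\hat\mu(\xi,\tau)=M_1(\xi)-\ri\tau M_2(\xi)\qquad\text{if }\tau^2=|\xi|^2.
\end{equation}
Objects attached to a second source carry a tilde.

\begin{lemm}\label{data}
Two sources have the same data if and only if
\begin{equation}\label{rank}
\hat J\otimes M=\hat{\tilde J}\otimes\tilde M\qquad\text{in }\C^3.
\end{equation}
\end{lemm}

\begin{proof}
Let $F$ be the difference of the two source terms. Since $F$ is divergence-free, the difference of the fields is $u=G*F$. It is continuous and divergence-free, and it vanishes on $\Gamma_R$ for $t\notin(0,T)$. We have $\hat F=\hat J\hat\mu-\hat{\tilde J}\hat{\tilde\mu}$. By \eqref{cone}, the identity \eqref{rank} says that the components of $F$ are non-radiating. By Lemma \ref{nr}, this implies that the data agree.

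Conversely, suppose that the data agree. For $\kappa>0$, $u_\kappa$ is a radiating time-harmonic electric field in $|x|>\hat R+R_1$, and $u_\kappa\times\nu=0$ on $\Gamma$. By analyticity, $u_\kappa\times\nu=0$ on $\Gamma_R$. Uniqueness for the exterior Maxwell problem \cite[Chapter 6]{CK} gives $u_\kappa=0$ for $|x|>R$. Hence $u=0$ there, and Lemma \ref{nr} applies.
\end{proof}

\begin{lemm}\label{known}
For every source, $M\not\equiv0$. If two sources have the same data, then, for given $c$ and $x_0$, the first relation in \eqref{gauge} holds if and only if the other two hold.
\end{lemm}

\begin{proof}
Suppose that $\sigma$ is non-radiating and supported in $N\times\R$, where $N$ is a finite union of compact $C^1$ curves. Let $u=G*\sigma$. Then $u_\kappa$ is analytic off $N$ and vanishes for large $|x|$, so by (F2) it vanishes off $N$. Hence $\supp u\subset N\times\R$. By (F1), $u=0$, and so $\sigma=\Box u=0$.

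Taking $\sigma=\mu$ and using \eqref{cone}, we get $M\not\equiv0$. Taking the difference of two such measures, we see that $M$ determines $\mu$. Therefore it determines $g$ and $a|_{\supp g}$. It follows that the last two relations in \eqref{gauge} are equivalent to $\tilde M=ce^{-\ri x_0\cdot\xi}M$. By \eqref{rank}, this is equivalent to $\hat{\tilde J}=c^{-1}e^{\ri x_0\cdot\xi}\hat J$.
\end{proof}

In particular, IP1 and IP2 are uniquely solvable with no further hypothesis, the orbit being determined on $\supp g$. In IP2 the signal need not be given.

We shall also use a consequence of Krein's theorem on the Cartwright class \cite[Lecture 16]{Levin}.
\begin{enumerate}
\item[(K)] Let $f_1,f_2\in L^1(\R)$ be nonzero and compactly supported, and let $P=\hat f_1/\hat f_2$ be entire. Then $P$ has finite exponential type, equal to $\limsup_{|y|\to\infty}|y|^{-1}\log|P(\ri y)|$, and $\int_\R\big|\log|P(s)|\big|(1+s^2)^{-1}\rd s<\infty$.
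\end{enumerate}

\section{Determination of the source for an arbitrary orbit}\label{sec:3}

We call an entire map $\C^3\to\C^m$ \emph{coprime} if its zero set has complex dimension at most one. For the standard facts on analytic sets used in this section, see \cite{Chirka}. We begin with a lemma of Bertini type.

\begin{lemm}\label{bertini}
Let $X$ be a real Banach space. Let $L$ be a linear map from $X$ to the entire maps $\C^3\to\C^m$ which is continuous for locally uniform convergence. Suppose that for each $\xi\in\C^3\setminus\{0\}$ there are $f_1,f_2\in X$ such that $Lf_1(\xi)$ and $Lf_2(\xi)$ are linearly independent over $\C$. Then $Lf$ is coprime for all $f$ in a dense $G_\delta$ subset of $X$.
\end{lemm}

\begin{proof}
Cover $\C^3\setminus\{0\}$ by countably many closed balls $D$, on each of which some pair $Lf_1,Lf_2$ is pointwise independent. Let $X_D$ be the set of $f$ for which $\{Lf=0\}$ has dimension at most one at every point of $D$. By Baire's theorem, it is enough to show that $X_D$ is open and dense.

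Let $f\in X_D$ and $\xi_0\in D$. There are affine coordinates $(w,z)\in\C\times\C^2$ centered at $\xi_0$ and numbers $r,\delta>0$ such that $Lf\ne0$ on $\{|w|\le\delta,\ |z|=r\}$. The same then holds for all $f'$ near $f$. For fixed $|w|<\delta$, the zeros of $Lf'$ in $|z|<r$ form a compact analytic set, which is finite. Thus $\{Lf'=0\}$ has dimension at most one in $\{|w|<\delta,\ |z|<r\}$. Since $D$ is compact, $X_D$ is open.

Now let $f\in X$, and suppose that $Lf\wedge Lf_j\not\equiv0$ for $j=1$ or $j=2$. Then $L(f+\epsilon f_j)\not\equiv0$ for every real $\epsilon$. Each two-dimensional irreducible component of its zero set is one of the countably many components of $\{Lf\wedge Lf_j=0\}$. A component that meets $D$ occurs for at most one $\epsilon$, because $Lf_j\ne0$ on $D$. Hence $f+\epsilon f_j\in X_D$ for all but countably many $\epsilon$. If both wedge products vanish identically, then $Lf=0$ on $D$, and $f+\epsilon f_1\in X_D$ for all $\epsilon\ne0$. So $X_D$ is dense.
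\end{proof}

Let $\mathcal Y$ be any real Banach space that contains $C_0^\infty(0,T_0)$ and is continuously embedded in $L^1(0,T_0)$, for example $C^1[0,T_0]$.

\begin{theo}\label{generic}
If $\hat J$ and $M$ are coprime, then the source $(J,g,a)$ is identifiable. The first condition holds for all $J$ in a dense $G_\delta$ subset of $\mathcal X$. For every orbit $a$, the second condition holds for all $g$ in a dense $G_\delta$ subset of $\mathcal Y$.
\end{theo}

\begin{proof}
Let $(\tilde J,\tilde g,\tilde a)$ be any source with the same data. None of the four factors in \eqref{rank} vanishes identically, so $\hat J\wedge\hat{\tilde J}=0$ and $M\wedge\tilde M=0$. Off the zero set of $\hat J$ we therefore have $\hat{\tilde J}=\phi\hat J$, with $\phi$ scalar and holomorphic. That zero set has codimension at least two, so $\phi$ is entire by Riemann's second extension theorem. In the same way, $\tilde M=\psi M$ with $\psi$ entire. Now \eqref{rank} gives $\phi\psi=1$. Hence $\phi=e^h$ with $h$ entire.

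Choose an index $k$ and $\xi_0\in\R^3$ with $\hat J_k(\xi_0)\ne0$. For $\eta\in\R^3\setminus\{0\}$, statement (K) applies to $z\mapsto\phi(\xi_0+z\eta)$, since $\phi=\hat{\tilde J}_k/\hat J_k$. This function is zero-free and of exponential type, so $h(\xi_0+z\eta)=h(\xi_0)+\lambda z$ for some $\lambda$. The convergence of the logarithmic integral forces $\operatorname{Re}\lambda=0$. As $\eta$ is arbitrary, $\phi(\xi)=c^{-1}e^{\ri x_0\cdot\xi}$ with $x_0\in\R^3$. Thus $\tilde J=c^{-1}J(\cdot+x_0)$, and $c$ is real because both profiles are real. By Lemma \ref{known}, the sources are equivalent.

For the other two assertions we check the hypothesis of Lemma \ref{bertini} at $\xi\in\C^3\setminus\{0\}$. Take a real $\chi\in C_0^\infty(\{|x|<\hat R\})$ with $\hat\chi(\xi)\ne0$. The fields $\nabla\times(\chi e_k)\in\mathcal X$, $k=1,2,3$, have Fourier transforms $\ri\hat\chi(\xi)\,\xi\times e_k$. These span a two-dimensional space, because a nonzero skew-symmetric $3\times3$ matrix has rank two.

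Next, let $g_1,g_2\in C_0^\infty(0,T_0)$ approximate the Dirac masses at two points $t_1,t_2$. The determinant of the corresponding vectors $M(\xi)$ tends to
\[
e^{-\ri\xi\cdot(a(t_1)+a(t_2))}\,\frac{\sin((t_2-t_1)\kappa)}{\kappa},\qquad \kappa^2=\xi\cdot\xi,
\]
where the quotient means $t_2-t_1$ if $\kappa=0$. This is nonzero when $t_2-t_1$ is small and nonzero.
\end{proof}

\begin{rema}
If $\hat J$ and $\hat{\tilde J}$ are both coprime, then $\phi$ and $1/\phi$ are again entire. So IP3 is uniquely solvable within the class of such profiles, for all signals and all orbits. On the other hand, for a dipole profile $J=\nabla\times(\chi e_1)$ the zero set of $\hat J$ contains the hypersurface $\{\hat\chi=0\}$. Such profiles are covered by the next section.
\end{rema}

\section{Determination of the source for an arbitrary profile}\label{sec:4}

Let $\mu^\sharp$ be the image of $\mu$ under $(x,t)\mapsto(x,-t)$. Given two sources, put
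\begin{equation}\label{sigma}
\sigma=\tilde\mu*\mu^\sharp-\tilde\mu^\sharp*\mu .
\end{equation}
By \eqref{cone}, $\hat\sigma=2\ri\tau(\tilde M_1M_2-M_1\tilde M_2)$ on the cone. By \eqref{rank}, \emph{$\sigma$ is non-radiating if the sources have the same data}. This statement no longer involves the profiles. We first study non-radiating measures carried by surfaces. We then deduce uniqueness from a condition on the signal, and from a condition on the orbit.

\subsection{Unique continuation across timelike sheets}

A vector $(x,t)$ is timelike if $|x|<|t|$. A covector $\zeta\cdot{\rm d}x+\tau\,{\rm d}t$ is spacelike if $|\tau|<|\zeta|$. By a \emph{timelike sheet} we mean the image of a compact rectangle under a map $(r,s)\mapsto\gamma(r)+\beta(s)$, where $\gamma,\beta$ are $C^1$ curves in $\R^4$ and $\gamma'$ is everywhere timelike. A sheet may degenerate or intersect itself.

A point $p$ of a closed set $K$ is a \emph{contact point} if there is a $C^1$ function $\phi$ such that ${\rm d}\phi(p)$ is spacelike and $\phi|_K$ has a local maximum at $p$. In the next two lemmas $\sigma$ is a general measure, as in Section \ref{sec:2}.

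\begin{lemm}\label{uc}
Let $\Omega\subset\R^4$ be open, and suppose that $\Omega\cap\supp\sigma$ lies in a finite union of timelike sheets. Then $K=\supp(G*\sigma)$ has no contact point in $\Omega$. In particular, a non-radiating measure supported in finitely many timelike sheets is zero.
\end{lemm}

\begin{proof}
For each sheet, consider the boundary of the rectangle together with the points where the differential has rank one. This is a compact set, and its image is $\mathcal H^2$-null by the area formula. Near every other point the parametrization is an embedding. Hence the sheets are covered by countably many compact sets $S_j$, each of which is either $\mathcal H^2$-null or contained in an embedded $C^1$ surface whose tangent planes contain timelike vectors.

Let $Z$ be the closure in $\Omega$ of the set of contact points in $\Omega$, and suppose that $Z\ne\emptyset$. By Holmgren's theorem \cite[Theorem 8.6.5]{Hor}, a distribution solution of $\Box u=0$ that vanishes on one side of a non-characteristic $C^1$ hypersurface vanishes near it. Therefore $Z\subset\Omega\cap\supp\sigma\subset\bigcup_j S_j$. By Baire's theorem, there are an open set $W\subset\Omega$ and an index $j$ such that
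\begin{equation}\label{baire}
\emptyset\ne Z\cap W\subset S_j .
\end{equation}
Fix a contact point $p\in W$ and a corresponding function $\phi$. Subtracting $\phi(p)+|\cdot-p|^2$, we may assume that $\phi(p)=0$ and that the maximum is strict.

We choose $C^1$ coordinates $(y,t)$ near $p$. If $\mathcal H^2(S_j)=0$, take $y=x$. Otherwise, after a translation and a Lorentz transformation, $p=0$ and the surface containing $S_j$ is locally a graph $(x_1,x_2)=f(x_3,t)$ with $f(0)=0$ and ${\rm d}f(0)=0$. In this case take $y=x-(f(x_3,t),0)$. In both cases ${\rm d}y={\rm d}x$ at $p$.

Choose $\theta<1$ with $|\partial_t\phi(p)|<\theta|\nabla_y\phi(p)|$. By continuity, there are a small closed coordinate ball $D\subset W$ about $p$, a nonempty open set $V\subset\mathbb S^2$ and a number $\delta>0$ such that:
\begin{itemize}
\item $\phi\le0$ on $K\cap D$, and $\phi\le-\delta$ on $K\cap\partial D$;
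\item $|\partial_t\phi|<\theta\,\eta\cdot\nabla_y\phi$ on $D$ for all $\eta\in V$;
\item on $D$, every covector $\zeta\cdot{\rm d}y+\tau\,{\rm d}t$ with $|\tau|<\theta|\zeta|$ is spacelike.
\end{itemize}
The set $N=y(S_j\cap D)$ is compact and $\mathcal H^2$-null; in the second case it lies on the $y_3$-axis. By (F1), $G*\sigma$ has no mass on $D\cap\{y\in N\}$. In the second case this is because that set lies in the surface, whose projection to the original space variables is Lebesgue null. Since $p\in K$, we can therefore find $q\in K\cap D$ with $\phi(q)>-\delta$ and $y(q)\notin N$. By (F2), some line $\Lambda$ through $y(q)$, with direction $\eta\in V$, misses $N$.

For $k>0$ let $q_k$ maximize
\[
\phi_k=\phi-k\dist(y,\Lambda)^2
\]
on $K\cap D$. Since $\phi_k(q_k)\ge\phi(q)>-\delta$, the point $q_k$ is interior to $D$, and $\dist(y(q_k),\Lambda)^2<\delta/k$. The subtracted term is constant in $t$ and in the direction $\eta$. Thus $|\partial_t\phi_k|<\theta\,\eta\cdot\nabla_y\phi_k$, and ${\rm d}\phi_k$ is spacelike. So $q_k$ is a contact point, and \eqref{baire} gives $y(q_k)\in N$. For large $k$ this contradicts $\dist(N,\Lambda)>0$.

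For the last assertion take $\Omega=\R^4$. By Lemma \ref{nr}, $K$ is compact. If it were nonempty, a maximum point of $x_1$ on $K$ would be a contact point. Hence $G*\sigma=0$ and $\sigma=0$.
\end{proof}

The following local version is needed only for orbits that reach the speed of light.

\begin{lemm}\label{corner}
Let $\sigma$ be non-radiating and supported in $\{t\ge0\}$. Suppose that:
\begin{enumerate}
\item[(a)] near the origin, $\supp\sigma$ lies in a finite union of timelike sheets;
\item[(b)] there are $c_0<1$ and a nonempty open set $U\subset\mathbb S^2$ such that, near the origin, $\omega\cdot x\le c_0t$ on $\supp\sigma$ for all $\omega\in U$;
\item[(c)] for almost every $\omega\in\mathbb S^2$, the ray $\ell_\omega=\{(r\omega,r):r>0\}$ misses $\supp\sigma$.
\end{enumerate}
Then $0\notin\supp\sigma$.
\end{lemm}

\begin{proof}
Let $u=G*\sigma$ and $K=\supp u$, which is compact. Choose $\omega_0\in U$ whose ray misses $\supp\sigma$. Nearby rays also miss it, by (b) near the origin and by compactness elsewhere. We may thus replace $U$ by a closed cap with center $\omega_0$ and angular radius $\delta\in(0,\pi/2)$, all of whose rays miss $\supp\sigma$.

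Let $D=\{|x|\le2\epsilon,\ |t|\le\epsilon\}$ with $\epsilon$ small. Since $K\subset\supp\sigma+\supp G$, condition (b) shows that, in a neighborhood of $D$,
\begin{equation}\label{side}
t\ge0,\qquad \omega\cdot x\le t\qquad\text{for all }(x,t)\in K,\ \omega\in U.
\end{equation}
We claim that $K\cap D\cap\ell_\omega=\emptyset$ for $\omega\in U$. At a point of this intersection, $(\omega,-1)$ would be an exterior normal to $\supp u$. It would therefore belong to the analytic wave front set of $u$ \cite[Theorem 8.5.6]{Hor}. Where $\Box u=0$, that set is invariant under the bicharacteristic flow \cite[Theorem 8.6.13]{Hor}. So the whole ray $\ell_\omega$ would lie in the compact set $K$, which is impossible.

Put $c=\cos\delta$ and $K_1=K\cap D\cap\{\omega_0\cdot x\ge ct\}$. For $(x,t)\in K_1$, write $x=x_\parallel\omega_0+x_\perp$ with $x_\perp\cdot\omega_0=0$. By \eqref{side},
\[
x_\parallel\cos\delta+|x_\perp|\sin\delta\le t\le x_\parallel/\cos\delta ,
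\]
so $|x_\perp|\le x_\parallel\tan\delta$. Thus either $(x,t)=0$ or $x/|x|\in U$. By \eqref{side} and the claim, $|x|<t$ on $K_1\setminus\{0\}$.

Now let $\phi=\omega_0\cdot x-ct-\lambda(t^2-|x|^2)$, where $\lambda>0$ is so large that $\phi<0$ on $K_1\cap\{t=\epsilon\}$. We also have $\phi\le0$ on $K_1\cap\{\omega_0\cdot x=ct\}$. A positive maximum of $\phi$ on $K_1$ would therefore be a local maximum on $K$. Since
\[
|\nabla_x\phi|^2-(\partial_t\phi)^2=1-c^2+4\lambda\phi,
\]
it would be attained at a contact point, contrary to Lemma \ref{uc}. Hence $\phi\le0$ on $K_1$. It follows that $\omega_0\cdot x-ct-\lambda t^2\le0$ on all of $K\cap D$. If $0\in K$, then $0$ is a contact point, again contrary to Lemma \ref{uc}. As $\supp\sigma\subset K$, the lemma follows.
\end{proof}

\subsection{Uniqueness under a condition on the signal}

Consider the condition
\begin{equation}\label{zeros}
\text{there is no }z\in\C\text{ for which }\ \frac{\hat g(\tau)}{\tau^2-z^2}\ \text{ is entire}.
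\end{equation}
It says that $\hat g$ has no pair of zeros $\pm z\neq0$ and no multiple zero at the origin.

\begin{theo}\label{signal}
Let $g\in C[0,T_0]$ be real, with $g(0)\ne0$. The following are equivalent:
\begin{enumerate}
\item[(i)] $g$ satisfies \eqref{zeros};
\item[(ii)] for every profile $J$ and every orbit $a$ with $|a'|<1$, the source $(J,g,a)$ is identifiable.
\end{enumerate}
\end{theo}

\begin{proof}
Assume (i). We first show that
\begin{equation}\label{rigid}
\text{if }f\in L^1(0,T_0)\text{ and }\hat f(\tau)\hat g(-\tau)\text{ is even, then }f\text{ is a multiple of }g.
\end{equation}
Let $f\ne0$. The meromorphic function $P=\hat f/\hat g$ is even. Its nonzero poles come in pairs $\pm z$, and a pole at the origin has order at least two. By \eqref{zeros}, $P$ is entire. As $y\to+\infty$, we have $y\int ge^{-yt}\rd t\to g(0)$ and $\int fe^{-yt}\rd t\to0$. Hence
\[
P(\ri y)=P(-\ri y)=\frac{\int f(t)e^{-yt}\rd t}{\int g(t)e^{-yt}\rd t}=o(y).
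\]
By (K), $P$ has exponential type zero. So does $(P(\tau)-P(0))/\tau$, which tends to zero along the imaginary axis. By the Phragm\'en--Lindel\"of principle it vanishes identically. This proves \eqref{rigid}.

Let $|a'|<1$, and let $(\tilde J,\tilde g,\tilde a)$ be any source with the same data as $(J,g,a)$. The measure \eqref{sigma} is non-radiating and is supported in two timelike sheets. By Lemma \ref{uc} it is zero. In other words,
\[
\hat{\tilde\mu}(\xi,\tau)\,\hat\mu(\xi,-\tau)\quad\text{is even in $\tau$, for every }\xi\in\R^3.
\]
Setting $\xi=0$ and using \eqref{rigid}, we obtain $\tilde g=cg$ with $c\neq0$. Differentiating in $\xi_k$ at $\xi=0$, we then find that
\[
\widehat{g\tilde a_k}(\tau)\,\hat g(-\tau)+\hat g(\tau)\,\widehat{ga_k}(-\tau)
\]
is even. The same expression with $a_k$ in place of $\tilde a_k$ is obviously even. By subtraction, \eqref{rigid} applies to $f=g(\tilde a_k-a_k)$. Hence $\tilde a-a$ is constant on $\supp g$, and Lemma \ref{known} gives (ii).

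Conversely, suppose that $\hat g(\tau)/(\tau^2-z^2)$ is entire. Since $g$ is real, the same is true with $\bar z$ in place of $z$. So $\hat g(\tau)/q(\tau^2)$ is entire, where $q$ is the minimal polynomial of $z^2$ over $\R$. By the Paley--Wiener theorem, it is the Fourier transform of a real nonzero function $\tilde g\in C(\R)$ supported in $[0,T_0]$. As $\tilde g(0)=0$, this function is not a multiple of $g$. For any smooth profile $J$, the source terms of $(J,g,0)$ and $(q(-\Delta)J,\tilde g,0)$ have the same Fourier transform on the cone. By Lemma \ref{nr} they have the same data, so (ii) fails.
\end{proof}

\begin{rema}
Condition \eqref{zeros} holds if $g\in C^1[0,T_0]$, $g'<0$ on $(0,T_0)$ and $g(T_0)\ge0$; an example is $g=(T_0-t)^2$. Indeed,
\[
\ri\tau\hat g(\tau)=g(T_0)(1-e^{-\ri T_0\tau})-\int_0^{T_0}g'(t)(1-e^{-\ri t\tau})\rd t
\]
has positive real part when $\operatorname{Im}\tau\le0$ and $\tau\neq0$, so all zeros of $\hat g$ lie in $\operatorname{Im}\tau>0$. For an arbitrary signal $g$, the signal $e^{\lambda t}g$ satisfies \eqref{zeros} for all but countably many real $\lambda$, since the zeros are shifted by $-\ri\lambda$.

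If the signal is known and nonnegative, then \eqref{zeros} gives uniqueness for all profiles and all orbits with $|a'|<1$, even when $g(0)=0$. In that case only $f=g(\tilde a_k-a_k)$ has to be considered, and for it $|P(\ri y)|\le\max|\tilde a_k-a_k|$.
\end{rema}

\subsection{Uniqueness under a condition on the orbit}

We call a source \emph{uninterrupted} if $\supp g$ is an interval $[t_-,t_+]$, and we write $\ell=t_+-t_-$. The interval is not assumed to be known, and $g$ may change sign. Consider the condition
\begin{equation}\label{ends}
\begin{gathered}
a'(t_-)\ne-a'(t_+),\\
a(t_-+h)-a(t_-)\ne a(t_+-h)-a(t_+)\quad\text{for }0<h\le\ell .
\end{gathered}
\end{equation}
It says that the mean velocities over the first and the last $h$ units of time are never opposite, including in the limit $h\to0$.

\begin{theo}\label{orbit}
Let $(J,g,a)$ be an uninterrupted source satisfying \eqref{ends}. Assume that $|a'|<1$ on $[t_-,t_+]$ or, more generally, that $|a'(t_\pm)|<1$ and
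\begin{equation}\label{front}
\{t\in[t_-,t_+]:|a(t)-y|=|t-s|\}\ \text{ has measure zero for every }(y,s)\in\R^4.
\end{equation}
Then every uninterrupted source with the same data is equivalent to $(J,g,a)$.
\end{theo}

\begin{proof}
If $|a'|<1$, the set in \eqref{front} has at most two points, so it suffices to treat the general case. For $0\le s\le\ell$ define
\begin{align*}
\gamma_+(s)&=(a(t_-+s)-a(t_-),\,s),& g_+(s)&=g(t_-+s),& v_+&=a'(t_-),\\
\gamma_-(s)&=(a(t_+-s)-a(t_+),\,s),& g_-(s)&=g(t_+-s),& v_-&=-a'(t_+).
\end{align*}
By \eqref{ends}, $v_+\ne v_-$ and the curves $\gamma_\pm$ meet only at the origin. Let $\mu_\pm$ be the image of $g_\pm(s)\rd s$ under $\gamma_\pm$. Its support is the whole curve. We use the same notation, with tildes, for a second uninterrupted source with the same data. The non-radiating measure \eqref{sigma} becomes
\begin{equation}\label{split}
\sigma=\delta_P*\tilde\mu_+*\mu_--\delta_Q*\tilde\mu_-*\mu_+,
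\end{equation}
where $P=(\tilde a(\tilde t_-)+a(t_+),\,\tilde t_--t_+)$ and $Q=(\tilde a(\tilde t_+)+a(t_-),\,t_--\tilde t_+)$.

We say that a measure $m$ \emph{starts at $p$ with velocity $v$} if $p\in\supp m$ and $m$ is carried by finitely many compact $C^1$ arcs $p+(b(s),s)$, $s\ge0$, each with $b(0)=0$ and $b'(0)=v$. In this case $p\in\supp(m*\mu_\pm)$. Indeed, by the theorem of supports \cite[Theorem 4.3.3]{Hor}, the convex hull of $\supp(m*\mu_\pm)$ is the sum of the convex hulls of the two supports, and $p$ is the unique earliest point of this sum.

\smallskip
\emph{Step 1. Suppose that $\sigma=m_1*\mu_--m_2*\mu_+$, where each $m_j$ is zero or starts at a point $p_j$ with a velocity $w_j$, and not both are zero. Then both are nonzero, $p_1=p_2$, and $\sigma$ vanishes near this point.}

Let $p$ be an earliest one of the points $p_j$. We apply Lemma \ref{corner} with the origin moved to $p$. A term whose starting point differs from $p$ vanishes near $p$. In a term with starting point $p$, only a short initial arc of $\gamma_\mp$ contributes near $p$. This arc is timelike because $|v_\mp|<1$, which gives (a). Condition (b) holds with $\max|v_\pm|<c_0<1$, if $U$ is a small neighborhood of a unit vector orthogonal to the $w_j$.

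For (c), note that by \eqref{split} the set $\supp\sigma-p$ lies in the images of two maps $(r,s)\mapsto\gamma_\pm(r)+\beta(s)$ with $\beta\in C^1$. By \eqref{front} and Fubini's theorem, the parameters mapped into the cone $\{|x|=t>0\}$ form a null set in the plane. The quotient $x/t$ is a locally Lipschitz function of $(r,s)$ where $t>0$. It therefore maps this null set to an $\mathcal H^2$-null subset of $\mathbb S^2$, which proves (c).

Thus $p\notin\supp\sigma$. Since $p$ is in the support of one of the two terms, it is in the support of both. This proves Step 1.

\smallskip
\emph{Step 2. We have $P=Q$, and there is $c\ne0$ such that $\tilde\mu_\pm=c\mu_\pm$ near the origin.}

Step 1, applied to \eqref{split}, gives $P=Q$ and
\begin{equation}\label{germ}
\tilde\mu_+*\mu_-=\mu_+*\tilde\mu_-\qquad\text{in }\{t<\epsilon\}
\end{equation}
for small $\epsilon>0$. Consider the limit points of $x/t$ as $t\to0^+$ on the support of the left side. We claim that they form the segment $[\tilde v_+,v_-]$.

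If $\tilde v_+\ne v_-$, then $(r,s)\mapsto\tilde\gamma_+(r)+\gamma_-(s)$ embeds the triangle $\{r,s\ge0,\ r+s<\epsilon\}$ for small $\epsilon$. The density $\tilde g_+(r)g_-(s)$ has full support, so the support of the left side is the whole image of the triangle, and the claim follows. If $\tilde v_+=v_-$, then $x/t\to v_-$ on the support. The origin belongs to the support and is not isolated in it, since the measure has no atoms. So the claim holds in this case too.

The same reasoning applies to the right side of \eqref{germ}, whence $[\tilde v_+,v_-]=[v_+,\tilde v_-]$. The distinct points $v_+$ and $v_-$ are both endpoints of this segment, so $\tilde v_\pm=v_\pm$. The common support in \eqref{germ} is therefore the image of the triangle under two embeddings. By invariance of the boundary of a manifold, the images of $\{rs=0\}$ agree:
\[
\{\tilde\gamma_+(s),\gamma_-(s)\}=\{\gamma_+(s),\tilde\gamma_-(s)\}\qquad\text{for small }s.
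\]
Comparing the initial velocities, we get $\tilde\gamma_\pm=\gamma_\pm$ near $0$. The two embeddings thus coincide, and \eqref{germ} gives $\tilde g_+(r)g_-(s)=g_+(r)\tilde g_-(s)$ for almost all small $r,s>0$. None of the four factors vanishes identically near $0$. Hence $\tilde g_\pm=cg_\pm$ there, with the same $c\neq0$ for both signs.

\smallskip
\emph{Step 3. Conclusion.} Put $m_\pm=\tilde\mu_\pm-c\mu_\pm$. Since $P=Q$,
\[
\sigma=(\delta_P*m_+)*\mu_--(\delta_P*m_-)*\mu_+ .
\]
Suppose that $m_+\ne0$, and let $h_+$ be the least time on its support. By Step 2, $h_+>0$. The supports of $\tilde\mu_+$ and $\mu_+$ agree in $\{t<h_+\}$. Hence $h_+\le\min(\ell,\tilde\ell)$ and $\tilde\gamma_+=\gamma_+$ on $[0,h_+]$, so the derivatives also agree at $h_+$. Consequently $m_+$ starts at $\gamma_+(h_+)$. In the same way, if $m_-\ne0$, then it starts at $\gamma_-(h_-)$ for some $h_->0$.

Unless $m_+=m_-=0$, Step 1 now gives $\gamma_+(h_+)=\gamma_-(h_-)$, which contradicts \eqref{ends}. Therefore $\tilde\mu_+=c\mu_+$, and in particular $\tilde\ell=\ell$. The equality $P=Q$ gives $\tilde t_-+\tilde t_+=t_-+t_+$, so the two emission intervals coincide. It follows that $\tilde g=cg$ and that $\tilde a-a$ is constant on $[t_-,t_+]$. Lemma \ref{known} finishes the proof.
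\end{proof}

\begin{rema}
Condition \eqref{ends} holds whenever $e\cdot a'>0$ for some fixed vector $e$. In particular it holds for every uniform motion with nonzero velocity. It is also open and dense in $C^1([t_-,t_+])^3$. Indeed, it says that the continuous curve
\[
d(h)=\int_0^1\big(a'(t_-+sh)+a'(t_+-sh)\big)\rd s,\qquad0\le h\le\ell,
\]
avoids the origin. This curve is $C^1$ for $h>0$, so its range is Lebesgue null, and replacing $a$ by $a+tv$ replaces $d$ by $d+2v$.

Condition \eqref{front} holds for every real analytic orbit with $|a'(t_-)|<1$. So the speed between the two endpoints may be arbitrarily large.
\end{rema}

\section{Non-uniqueness}\label{sec:5}

For slow orbits, we can say exactly when a choice of profiles makes two motions indistinguishable. The lower bound on $\hat R$ below only leaves room for the profiles that we construct.

\begin{theo}\label{non}
Let $\hat R\ge T_0+R_1$. Let $g,\tilde g$ be signals and $a,\tilde a$ orbits, with $|a'|<1$. There exist profiles $J,\tilde J$ for which $(J,g,a)$ and $(\tilde J,\tilde g,\tilde a)$ have the same data if and only if
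\begin{equation}\label{even}
\tilde\mu*\mu^\sharp=\tilde\mu^\sharp*\mu .
\end{equation}
In this case the profiles can be chosen smooth.
\end{theo}

\begin{proof}
Necessity follows from Lemma \ref{uc}, applied to \eqref{sigma}. Conversely, \eqref{even} implies $\tilde M_1M_2=M_1\tilde M_2$. Since $M\not\equiv0$ and $\tilde M\not\equiv0$, there is $k\in\{1,2\}$ such that neither $M_k$ nor $\tilde M_k$ vanishes identically. Take a smooth profile $W$ supported in a small ball about the origin, and set
\[
\hat J=\tilde M_k\hat W,\qquad \hat{\tilde J}=M_k\hat W .
\]
For $k=1$ this means $J(x)=\int\tilde g(t)\,[\cos(t\sqrt{-\Delta})W](x-\tilde a(t))\rd t$, and the other cases are similar. These fields are real, smooth, nonzero and divergence-free. By finite speed of propagation they are supported in $\{|x|<T_0+R_1\}$. They satisfy \eqref{rank}, so the data agree by Lemma \ref{data}.
\end{proof}

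\begin{rema}
Theorem \ref{non} gives the following counterexamples.

(1) If $g,\tilde g,a,\tilde a$ are all invariant under $t\mapsto T_0-t$, then $\mu^\sharp$ and $\tilde\mu^\sharp$ are the translates of $\mu$ and $\tilde\mu$ by the time $-T_0$. So \eqref{even} holds. Take $g=\tilde g=\sin^2(\pi t/T_0)$, $a=\epsilon g e_1$ with $\epsilon>0$ small, and $\tilde a=0$. Then a moving source and a source at rest have the same data, although they share the signal and the starting point.

(2) Let $a=\tilde a$ be a slow uniform circular motion of period $L$. Let $g\ge0$ have as its support an interval of length $9L/4$ in $[L,T_0-L]$, and put $\tilde g=g(\cdot-L)+g(\cdot+L)$. Then $\tilde\mu=\rho*\mu$ with $\rho=\delta_{(0,L)}+\delta_{(0,-L)}=\rho^\sharp$, so \eqref{even} holds. Both sources are uninterrupted and $a'(t_-)\ne-a'(t_+)$, but they are not equivalent. Thus the second line of \eqref{ends} cannot be omitted.

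(3) If $L$ is instead larger than half the length of the emission interval and $[0,T_0]$ leaves enough room, then $\rho*\mu$ comes from a source for any pair $(g,a)$: the same emission is performed twice, with a pause. Thus the competing source in Theorem \ref{orbit} must be assumed uninterrupted.
\end{rema}

\begin{rema}
We do not know whether Theorems \ref{signal} and \ref{non} remain true without the bound $|a'|<1$. Nor do we know whether Theorem \ref{orbit} needs its hypotheses on $a'(t_\pm)$ or condition \eqref{front}.
\end{rema}

\end{document}
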